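\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\clx}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title{Perfect Sampling of Quasi-Stationary Distributions at Nearly Optimal Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an algorithm that draws an exact sample from the quasi-stationary
distribution (QSD) of an absorbed Markov chain on a general state space. It uses
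only simulated transitions with observable regenerations, together with a priori
bounds on the chain. If $R$ bounds the regeneration time, $\kappa$ the absorption
rate and $H$ the survival advantage of any state, then the expected number of
transitions is $O(H(\log H)^2R(1+\kappa R))$, with a constant that depends only on
how well the regeneration law survives. The size of the state space plays no role.
We also prove a lower bound, which matches up to a factor $(\log H)^3$ when
$\kappa R\ge 8\log H$ and up to a constant when $H$ is bounded. It holds for every
simulation method, including Fleming--Viot systems and interacting reinforced
random walks, even if only a rough approximation is required. Thus exactness comes
at essentially no extra cost, and averaging exact samples is a nearly minimax way
to compute a QSD. For irreducible finite state chains we give a second exact
sampler, which needs no prior information and has polynomial expected cost.
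\end{abstract}

\maketitle

\section{Introduction}

A quasi-stationary distribution (QSD) describes the state of a Markov chain that
will eventually be absorbed but has already survived for a long time. A QSD is
rarely known in closed form, and on a large state space it usually has to be
computed by simulation. The goal of this work is to determine how many simulated
transitions this takes, and to show that essentially the same number suffices to
draw an exact sample. The setting is as follows.

Let $\clx$ be a standard Borel space and let $P$ be a sub-Markov kernel on $\clx$.
The associated chain $\{X_n\}$ moves according to $P$ and jumps from $x$ to an
absorbing state $0\notin\clx$ with probability $1-P\one(x)$. A probability measure
$\theta_*$ on $\clx$ is a QSD if
\[
\theta_*P=\lambda\theta_*\quad\text{for some }\lambda\in(0,1].
\]
We can simulate transitions of the chain, but we have no other access to $P$. In
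particular, $\lambda$ is unknown.

Two families of approximation schemes are in common use. In Fleming--Viot systems
\cite{BHM,FM} an absorbed particle restarts from the current position of another
particle; see \cite{CCJS} for recent time-uniform error bounds. In the method of
Aldous, Flannery and Palacios \cite{AFP} a single particle restarts from its own
occupation measure. Central limit theorems for this method are proved in
\cite{BC,BGZ}, and it has been studied on general state spaces \cite{BCP,MV} and for
reducible chains \cite{BBG}. Budhiraja, Fraiman and Waterbury \cite{BFW}, whose paper
is our starting point, combine the two ideas by reinforcing many particles through
their joint occupation measure. On finite state spaces they prove laws of large
numbers and central limit theorems, and they compare five schemes numerically at an
equal number of simulated transitions. All of these schemes are in general biased at
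any finite budget. The comparison also raises the question of how well \emph{any}
scheme can do with a given number of transitions.

For stationary distributions, bias can be removed by perfect simulation
\cite{AGT,PW96,PW98}. Much less is known for QSD. Glynn and Thorisson \cite{GT} gave a
perfect sampler for the QSD of a finite state chain, by coupling from the past the
time-inhomogeneous chain obtained by conditioning on survival; see also Whiteley and
Lee \cite{WL}. In general such a coupling has to follow every state. Moreover, the
conditioned transitions involve $n$-step survival probabilities. Computing these
requires the matrix $P$, and generating the transitions by rejection takes order
$\lambda^{-n}$ attempts. On a fixed time horizon $n$, perfect samplers for
Feynman--Kac path measures were proposed by Andrieu, Chopin, Doucet and Rubenthaler
\cite{ACDR} and by Lee, Doucet and {\L}atuszy\'nski \cite{LDL}. The latter has
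expected cost $O(n^2)$. It is exact provided that a user-supplied lower bound on the
probability of reaching an artificial atom is valid, and this depends on how well the
atom has been tuned to the unknown normalizing constant. To our knowledge, no exact
QSD sampler with a polynomial bound on the number of simulated transitions was known,
and neither was the optimal cost of approximate simulation.

Theorem \ref{thm:main} gives such a sampler on general state spaces, and Theorem
\ref{thm:lower} shows that its cost is nearly optimal among all methods, exact or
not. Theorem \ref{thm:path} treats finite time horizons, and Theorem \ref{thm:finite}
removes the need for prior information in the finite state setting of \cite{BFW}.

The main obstacle is the unknown eigenvalue. To avoid an exponential cost, one must
compensate for absorption by a factor close to $1/\lambda$ at every step. An estimate
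of $\lambda$ is sometimes badly wrong, so exactness cannot depend on its accuracy.
Furthermore, the QSD weights an excursion of length $n$ by exactly $\lambda^{-n}$, and
no estimate supplies these weights. We deal with the first difficulty by a randomized
test that cancels the effect of a bad estimate, and with the second by a fixed point
equation for $\lambda$ that can be run as a subcritical recursion. The basic tool is
the Bernoulli factory \cite{KO}, in the form given by Huber \cite{Hub16}. Subcritical
recursions are a familiar device in perfect simulation; see for example \cite{AJ}.
Ferrari and Mari\'c \cite{FM} use one to construct stationary Fleming--Viot systems
when the Doeblin coefficient exceeds the maximal absorption rate. No such smallness
of the absorption rate is assumed here.

\subsection{Description of the algorithms}

Let $\rho$ be a probability measure on $\clx$ and suppose that
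\[
P(x,\cdot)=S(x,\cdot)+g(x)\rho(\cdot),
\]
where $S$ is a sub-Markov kernel and $g\ge0$. This is the usual splitting \cite{Num}.
A \emph{call} to the simulator either draws a point from $\rho$ or performs one
transition from a given state. In the second case it also reports whether the
component $g(x)\rho$ was used, and we then say that the chain \emph{regenerates}. On
a countable space one can take $\rho=\delta_o$ for a state $o$ and $g(x)=P(x,o)$.
Regenerations are then visits to $o$, and no extra information is needed. The
\emph{cost} of an algorithm is its expected number of calls. Arithmetic and auxiliary
uniform random variables are not counted. Let
\[
s_n\doteq\rho P^n\one=\PP_\rho(X_n\ne0).
\]

\begin{condition}\label{cond}
There are $R\in\NN$, $H\ge A\ge2$ and $\kappa\in(0,\log2]$ such that the following
hold for all $x\in\clx$ and $n\in\NN_0$.
\begin{enumerate}[(a)]
\item There is a QSD $\theta_*$ with eigenvalue $\lambda\ge e^{-\kappa}$.
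\item $P^n\one(x)\le H\lambda^n$ and $A^{-1}\lambda^n\le s_n\le A\lambda^n$.
\item $S^R\one(x)\le\lambda^R/2$.
\end{enumerate}
\end{condition}

\noindent{\bf Algorithm I.} The inputs are the simulator and the numbers
$R,H,A,\kappa$. The algorithm has three layers.
\begin{enumerate}[(1)]
\item It samples exactly from the law of a path conditioned to survive for $n$ steps.
The path is generated recursively, and at each step the success probability is
multiplied by an estimate of $1/\lambda$. A completed path is accepted only if an
independent branching process, with the same multiplier, dies out quickly.
\item Using these paths, it tosses a coin whose success probability is a known
multiple of $\lambda^m/s_m$, for a suitable time $m$. The procedure for this coin
invokes itself at most $1/2$ times on average.
\item It draws a random time $n$ and a surviving path of length $n$, and accepts
$X_n$ with a probability realized by the coins of the first two layers. This is
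repeated until a point is accepted.
\end{enumerate}
Like the schemes discussed above, the algorithm only simulates transitions from states
that it has already visited.

\smallskip
\noindent{\bf Algorithm II.} Here $\clx$ is finite, and the only inputs are the list of
states and the simulator. The algorithm runs the coupling from the past of
\cite{GT,WL}. It generates the conditioned transitions by a version of layer (1) in
which the branching process is replaced by a randomized check of an estimated
Lyapunov function.

\subsection{Statement of results}

Throughout, $c$ and $C$ denote positive absolute constants. Our main result is the
following.

\begin{theorem}\label{thm:main}
Under Condition \ref{cond}, Algorithm I halts almost surely and its output has law
exactly $\theta_*$. Its cost is at most
\[
A^{C}\,H(\log H)^2\,R(1+\kappa R).
\]
\end{theorem}

By Chebyshev's inequality, the average over $\lceil4/\varepsilon^2\rceil$ independent
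outputs estimates $\theta_*(f)$ to within $\varepsilon$ with probability at least
$3/4$, for any measurable $f$ with $|f|\le1$. The next result shows that no method is
substantially better.

\begin{theorem}\label{thm:lower}
Let $R\ge2$, $A\ge2$, $H\ge\max\{A,16\}$ and $\kappa\in(0,\log2]$. Define
\[
\Lambda\doteq\frac{H}{\log H}\,R(1+\kappa R)\ \text{ if }\kappa R\ge8\log H,
\qquad \Lambda\doteq R(1+\kappa R)\ \text{ otherwise}.
\]
There are a finite set $\clx$, a point mass $\rho$ and a function $f:\clx\to[-1,1]$
with the following properties. Let $\mathcal C$ be the class of chains on $\clx$ that
satisfy Condition \ref{cond} with these parameters.
\begin{enumerate}[(i)]
\item An algorithm whose output law is within $1/48$ of $\theta_*$ in total variation
for every chain in $\mathcal C$ has cost at least $c\Lambda$ for some chain in
$\mathcal C$.
\item Let $0<\varepsilon\le1/18$. An algorithm that estimates $\theta_*(f)$ to within
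$\varepsilon$ with probability at least $3/4$ for every chain in $\mathcal C$ has cost
at least $c\Lambda/\varepsilon^2$ for some chain in $\mathcal C$.
\end{enumerate}
\end{theorem}

In particular, for fixed $A$ and $H\ge16$, the optimal cost of both exact and
approximate sampling is of order $R(1+\kappa R)$, and that of estimation is of order
$R(1+\kappa R)/\varepsilon^2$. The term $R$ is already present for stationary
distributions. The term $\kappa R^2$ is the cost of resolving absorption rates to
within $1/R$.

The first layer of Algorithm I uses neither regenerations nor a mixing assumption, and
we record it separately.

\begin{theorem}\label{thm:path}
Suppose that Condition \ref{cond}(b) holds for some $\lambda\in[e^{-\kappa},1]$, where
$0<\kappa\le1$. Given $n\in\NN$, $H$, $A$ and $\kappa$, one can sample exactly from
$\PP_\rho((X_0,\dots,X_n)\in\cdot\mid X_n\ne0)$ at cost at most $A^CHn(1+\kappa n)$.
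\end{theorem}

For the last result, let $|\clx|=d\ge2$ and let $P$ be irreducible, so that the QSD is
unique. Let $\varphi$ be the right Perron vector of $P$ and let
$B\doteq\max\varphi/\min\varphi$. Write $\bar P\doteq(I+P)/2$ and
$\bar\lambda\doteq(1+\lambda)/2$. The matrix
$Q(x,y)\doteq\bar P(x,y)\varphi(y)/(\bar\lambda\varphi(x))$ describes the lazy chain
conditioned never to be absorbed. Let $\tmix$ be its total variation mixing time at
level $1/4$.

\begin{theorem}\label{thm:finite}
For every irreducible $P$ on $\clx$, Algorithm II halts almost surely and its output
has law exactly $\theta_*$. It is given no information on $\lambda$, $B$ or $\tmix$,
and its cost is at most $C(dB)^8\,\tmix^2$.
\end{theorem}

\begin{remark}
Parts (b) and (c) of Condition \ref{cond} quantify uniform convergence to
quasi-stationarity. Lemma \ref{lem:app} shows that they hold for some $R,H,A$ whenever
$\lambda^{-n}P^n(x,\cdot)$ converges in total variation to $\varphi(x)\theta_*$
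uniformly in $x$, provided that $\theta_*(g)>0$ and $\rho(\varphi)>0$. This convergence
holds for all irreducible aperiodic finite state chains, and under the criterion of
Champagnat and Villemonais \cite{CV}. The restriction $\lambda\ge1/2$ in (a) can be met
by passing to $(I+P)/2$, which has the same QSD.
\end{remark}

\begin{remark}
All constants used by the algorithms can be computed from the proofs. They are large and
we have not tried to reduce them. We do not claim that the dependence on $A$ in Theorem
\ref{thm:main}, or on $d$ and $B$ in Theorem \ref{thm:finite}, is optimal.
\end{remark}

\subsection{Notation}

We write $a\lesssim b$ if $a\le A^Cb$ for an absolute constant $C$. Since $A\ge2$, this
also absorbs absolute factors. The values of $c$ and $C$ may change from line to line.
A \emph{sampler} for a measure $\mu$ of mass $|\mu|\le1$ is a procedure that halts
a.s., returns a point of a set $F$ with probability $\mu(F)$, and \emph{fails} with
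probability $1-|\mu|$. A \emph{$p$-coin} shows heads with probability $p$. Coins are
multiplied by requiring that all of them show heads, and multiplication by a known
number in $[0,1]$ is called \emph{thinning}. Every use of a subroutine has fresh
randomness, and the decision to use it is made beforehand. By Wald's identity, expected
costs therefore multiply under composition. We use this fact without further comment.

\subsection{Organization}

Section \ref{sec:bf} constructs two Bernoulli factories. Section \ref{sec:path} treats
finite time horizons and proves Theorem \ref{thm:path}. Algorithm I is completed and
Theorem \ref{thm:main} is proved in Section \ref{sec:alg1}. Section \ref{sec:alg2}
proves Theorem \ref{thm:finite}, and Section \ref{sec:lower} proves Theorem
\ref{thm:lower}.

\section{Two Bernoulli factories}\label{sec:bf}

This section collects the operations on coins that are needed later. Both are built
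from the following result of Huber \cite{Hub16}.

\begin{lemma}\label{lem:huber}
For $L>1$ and $\epsilon\in(0,1)$ there is a procedure, not depending on $p$, that turns
a $p$-coin into an $Lp$-coin for every $p\in[0,(1-\epsilon)/L]$. It uses at most
$9.5L/\epsilon$ tosses on average.
\end{lemma}

\subsection{Amplification with small overhead}

We will compose $n$ amplifications, so we cannot afford to lose a constant factor in
each. Huber \cite{Hub17} showed that the factor can be made close to $1$ when $Lp$ is
small. We need a version in which the loss also vanishes as $L\downarrow1$.

\begin{lemma}\label{lem:amp}
Let $z\ge1$ and $\eta\in(0,1/8]$. There is a procedure that turns a sampler for any
$\mu$ with $z|\mu|\le\eta$ into a sampler for $z\mu$. On average it uses the former at
most $z^{1+192\eta}$ times.
\end{lemma}

\begin{proof}
First consider a $p$-coin with $p\le\eta$, and let $z=1+a$ with $a\le1/2$. With
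probability $1-a-2a\eta$, toss the coin once and return the result. With probability
$a$, toss it twice and return heads if at least one toss shows heads. With probability
$2a\eta$, toss a $2p$-coin. If this shows tails, return tails. Otherwise return heads
with probability $1/2$, and the toss of a $p/(2\eta)$-coin with probability $1/2$. The
probability of heads is
\[
(1-a-2a\eta)p+a(2p-p^2)+2a\eta\Big(p+\frac{p^2}{2\eta}\Big)=(1+a)p.
\]
By Lemma \ref{lem:huber} with $\epsilon=1/2$, the third branch uses at most
$38+9.5p/\eta\le48$ tosses on average. The expected number of tosses is thus at most
\[
1+a+96a\eta\le(1+a)e^{96a\eta}\le(1+a)^{1+192\eta}.
\]
A general $z$ is a product of factors in $[1,3/2]$. If $zp\le\eta$, then all
intermediate probabilities are at most $\eta$, and the bounds multiply.

Now apply this procedure to the success indicators of the sampler for $\mu$. If it
returns heads, output the point produced by the first success, and otherwise fail. The
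procedure is correct for $p=0$, so a.s. it does not return heads without having seen a
success. Given the indicators and the auxiliary randomness, the output has law
$\mu/|\mu|$. The result follows.
\end{proof}

\subsection{Fractional powers}

The point of the next lemma is that a small exponent needs few tosses. The case $t=-1$
is \cite[Proposition 1]{LDL}.

\begin{lemma}\label{lem:power}
Let $\delta\in(0,1]$ and $t\in\RR$. There is a procedure that turns a $q$-coin, for any
$q\in[\delta,1]$, into a $(\delta/2)^{|t|}q^t$-coin. It uses at most
$C|t|\delta^{-4}$ tosses on average.
\end{lemma}

\begin{proof}
Let $t<0$ and $w\doteq(1-q)/(1-\delta/2)$. Since $w\le1-\delta/2$, Lemma
\ref{lem:huber} gives a $w$-coin using at most $38/\delta$ tosses on average. Draw a
negative binomial variable $G$ with
\[
\EE[x^G]=\Big(\frac{\delta/2}{1-(1-\delta/2)x}\Big)^{|t|},
\qquad\text{so that}\qquad\EE G\le2|t|/\delta.
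\]
The product of $G$ tosses of the $w$-coin is a $(\delta/(2q))^{|t|}$-coin, and it uses
at most $76|t|\delta^{-2}$ tosses on average.

Let $t>0$. The first part gives a coin with probability
$q'\doteq\delta/(2q)\ge\delta/2$. Applying the first part to $q'$, $\delta/2$ and $-t$
gives a $(q/2)^t$-coin, which we thin by $\delta^t$.
\end{proof}

\section{Exact conditioning on survival}\label{sec:path}

The goal of this section is to prove Theorem \ref{thm:path}, in a form that covers the
time-inhomogeneous chains needed later. A \emph{model} of length $n\ge1$ consists of an
initial distribution $\zeta$ and sub-Markov kernels $T_1,\dots,T_n$, each of which can
be sampled with at most two calls. Its state may record the entire past. Let
\[
T_{k,l}\doteq T_{k+1}\cdots T_l,\qquad T_{k,k}\doteq I,\qquad
Z_k\doteq\zeta T_{0,k}\one .
\]
The \emph{conditioned law} of the model is $\zeta T_{0,n}/Z_n$.

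\subsection{A damped recursion}

In the next lemma $z$ is a guess for $1/\lambda$. If the guess is too large, then
$z^{n-k}T_{k,n}\one$ can be exponentially large, and Lemma \ref{lem:amp} does not apply.
We therefore require each completed path to pass an independent test. This multiplies
all success probabilities by the same unknown number $D$, so it does not change the
conditioned law.

\begin{lemma}\label{lem:round}
Let $z\in[1,e]$ and $M,W\ge1$ be given. Suppose that we can toss a coin, called the
test, whose unknown probability of heads $D$ satisfies
\begin{equation}\label{eq:damp}
Dz^{n-k}T_{k,n}\one\le M,\qquad Dz^kZ_k\le W,\qquad0\le k\le n.
\end{equation}
Then there is a procedure, called a round, with the following properties.
\begin{enumerate}[(i)]
\item Given that it does not fail, its output has the conditioned law.
\item It succeeds with probability at least $D(1-\exp(-Dz^nZ_n))$.
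\item On average it uses at most $CW$ tests and $CMWn(1+n\log z)$ further calls.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\doteq1/(200(1+n\log z))$. By backward induction on $k$ we construct, for each
state $w$ at time $k$, a sampler $\mathsf F_k(w)$ for
\[
\frac{\eta}{M}\,D\,z^{n-k}\,T_{k,n}(w,\cdot).
\]
By \eqref{eq:damp} this measure has mass at most $\eta$. The sampler $\mathsf F_n(w)$
fails with probability $1-\eta/M$. Otherwise it tosses the test, returns $w$ on heads,
and fails on tails. For $k<n$, an \emph{attempt} draws $w'$ from $T_{k+1}(w,\cdot)$
and, if this does not fail, invokes $\mathsf F_{k+1}(w')$. The sampler $\mathsf F_k(w)$
is obtained by applying Lemma \ref{lem:amp} to attempts. A \emph{run} draws $w$ from
$\zeta$ and invokes $\mathsf F_0(w)$. It is a sampler for $(\eta/M)Dz^n\zeta T_{0,n}$.

Let $\bar z\doteq z^{1+192\eta}$, so that $\bar z^k\le ez^k$ for $k\le n$. Each
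invocation makes at most $\bar z$ attempts on average. By induction, the expected number
of invocations of $\mathsf F_k$ in a run with argument in a set $F$ is at most
$\bar z^k\zeta T_{0,k}(F)$. Hence a run uses on average at most $e(\eta/M)z^nZ_n$ tests
and $2+2e^2\sum_{k<n}z^kZ_k$ further calls.

A round first tosses the test, and fails on tails. On heads it performs
$\lceil M/\eta\rceil$ independent runs and returns the output of the first successful
one, if there is one. Parts (i) and (ii) are immediate. The initial toss multiplies the
expected cost of the runs by $D$, so (iii) follows from the second inequality in
\eqref{eq:damp}.
\end{proof}

\subsection{Testing and estimating the absorption rate}

For the rest of this section we work under the assumptions of Theorem \ref{thm:path},
and we write $\alpha\doteq-\log\lambda\in[0,\kappa]$.

\begin{lemma}\label{lem:test}
For $t\in[0,\kappa]$ and $n\in\NN$ there is a coin of cost $\lesssim Hn(1+\kappa n)$
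whose probability of heads $D_n(t)$ satisfies
\[
D_n(t)\ge3/4\ \text{ if }t\le\alpha,\qquad
D_n(t)\le e^{2-2n(t-\alpha)}\ \text{ for all }t.
\]
\end{lemma}

\begin{proof}
Let $u\doteq t-1/n$. If $u\le0$, return heads; both bounds then hold. Otherwise start
$N\doteq\lceil12A^3H\kappa n\rceil$ particles independently from $\rho$. In each
generation every particle is replaced by $\xi$ copies, where
$\xi\in\{\lfloor e^u\rfloor,\lceil e^u\rceil\}$ has mean $e^u$. Every copy then makes an
independent transition and is removed if it is absorbed. Return heads if the population
dies out within $24NAn$ calls. Otherwise stop and return tails.

Suppose that $t\le\alpha$. The expected number of calls made by the unstopped process is
\[
N+N\sum_{k\ge0}e^{u(k+1)}s_k\le N+NeA\sum_{k\ge0}e^{-k/n}\le N(1+2eAn)\le6NAn,
\]
and Markov's inequality gives the first bound.

For the second bound we may assume that $\epsilon\doteq u-\alpha\in(0,1]$. Let $Y_k$ be
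the number of descendants of one initial particle in generation $k$. Then
$\EE Y_k=e^{uk}s_k\ge e^{\epsilon k}/A$. Since $1\le\xi\le3$, we have
$\EE[\xi(\xi-1)]\le3(e^u-1)\le3ue^{2u}$. Classifying pairs of particles by the generation
$j$ of their last common ancestor, and using
$\rho P^j\big((P^{k-j}\one)^2\big)\le H\lambda^{k-j}s_k\le AH\lambda^{2k-j}$, we obtain
\begin{align*}
\EE[Y_k(Y_k-1)]
&=\EE[\xi(\xi-1)]\sum_{j<k}e^{uj+2u(k-j-1)}\rho P^j\big((P^{k-j}\one)^2\big)\\
&\le3uAH\sum_{j<k}e^{\epsilon(2k-j)}\le\frac{6\kappa AH}{\epsilon}\,e^{2\epsilon k}.
\end{align*}
Let $k\to\infty$ in $\PP(Y_k>0)\ge(\EE Y_k)^2/\EE Y_k^2$. Since $\EE Y_k\to\infty$, each
family survives forever with probability at least $\epsilon/(6\kappa A^3H)$. Therefore
$D_n(t)\le e^{-2n\epsilon}$, as claimed.
\end{proof}

\begin{lemma}\label{lem:pilot}
For $n\in\NN$ one can generate, at cost $\lesssim Hn(1+\kappa n)$, a random
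$t\in[0,\kappa]$ such that $\PP(\alpha-8/n\le t\le\alpha)\ge1/2$.
\end{lemma}

\begin{proof}
Let $\ell_j\doteq\kappa(3/4)^j$ and let $J$ be the first $j\ge0$ with $\ell_j\le8/n$.
Start from the interval $[0,\kappa]$. At stage $j<J$ the current interval has length
$\ell_j$. Toss $16(J-j)+1$ times the coin of Lemma \ref{lem:test} for its midpoint and
for the horizon $n_j\doteq\lceil8/\ell_j\rceil$. Keep the upper three quarters of the
interval if the majority shows heads, and the lower three quarters otherwise. Return the
left endpoint of the final interval.

If $\alpha$ lies in the top quarter, each toss shows heads with probability at least
$3/4$. If it lies in the bottom quarter, this probability is at most $e^{-2}<1/4$. By
Hoeffding's inequality, $\alpha$ is discarded at stage $j$ with probability at most
$e^{-2(J-j)}$, and these bounds sum to less than $1/2$. The bound on the cost follows
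from $n_j\le2n(3/4)^{J-1-j}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:path}}

The theorem is the special case of the next result in which the model records the path
of $\{X_k\}$ and $L=A$.

\begin{proposition}\label{prop:model}
Suppose that a model of length $n$ satisfies, for a known $L\ge1$ and all $0\le k\le n$,
\begin{equation}\label{eq:model}
T_{k,n}\one\le LH\lambda^{n-k},\qquad Z_k\le L\lambda^k,\qquad Z_n\ge\lambda^n/L.
\end{equation}
Then its conditioned law can be sampled exactly at cost $\lesssim L^3Hn(1+\kappa n)$.
\end{proposition}

\begin{proof}
Draw $t$ as in Lemma \ref{lem:pilot}. Perform one round with $z=e^t$ and $M=eLH$, using
as the test the coin of Lemma \ref{lem:test} for $t$ and $n$. Repeat both steps
independently until a round succeeds.

Since $\min\{1,e^{2-2x}\}e^x\le e$ for $x\ge0$, Lemma \ref{lem:test} gives
\[
D_n(t)(z\lambda)^k\le e,\qquad0\le k\le n,
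\]
for \emph{every} value of $t$. Thus \eqref{eq:damp} always holds, with $W=eL$. By Lemma
\ref{lem:round}, the output is exact and each repetition has cost
$\lesssim L^2Hn(1+\kappa n)$. If $\alpha-8/n\le t\le\alpha$, then $D_n(t)\ge3/4$ and
$z^nZ_n\ge e^{-8}/L$. Each repetition therefore succeeds with probability at least
$c/L$. The result follows.
\end{proof}

\section{Construction and analysis of Algorithm I}\label{sec:alg1}

In this section we assume Condition \ref{cond} and prove Theorem \ref{thm:main}.
Section \ref{sec:regen} expresses $\theta_*$ and $\lambda$ through regenerations. Section
\ref{sec:ratio} constructs the coins that do not involve $\lambda$, and Section
\ref{sec:eigen} constructs the one that does. Let
\[
R_1\doteq R\lceil\log_2(2H)\rceil,\qquad b\doteq2^{1/(2R_1)}.
\]
Then $S^{R_1}\one\le\lambda^{R_1}/(2H)$ and, since $R_1\ge2$, we have
$\kappa+\log b\le1$. Let $m\ge R_1$ be an integer, to be chosen in Section
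\ref{sec:eigen}. The constants in $\lesssim$ do not depend on $m$. Let $\tau$ be the
first $k>m$ such that the $k$-th transition is a regeneration, with $\tau=\infty$ if
there is none.

\subsection{Regeneration identities and estimates}\label{sec:regen}

Decomposing at the first regeneration gives
\begin{equation}\label{eq:first}
P^n(x,\cdot)=S^n(x,\cdot)+\sum_{i<n}S^ig(x)\,\rho P^{n-i-1}.
\end{equation}
Define $h\doteq\sum_{i\ge0}\lambda^{-i-1}S^ig$, which converges uniformly by Condition
\ref{cond}(c). The next lemma is a variant of the classical regenerative representation
of eigenmeasures \cite{Num}.

\begin{lemma}\label{lem:rep}
We have
\begin{equation}\label{eq:eigen}
\lambda^m=\sum_{i\ge1}\lambda^{-i}\rho P^mS^{i-1}g .
\end{equation}
Furthermore, $\nu\doteq\sum_{n\ge0}\lambda^{-n}\PP_\rho(X_n\in\cdot\,,\,\tau>n)$, as a
measure on $\clx$, is a finite multiple of $\theta_*$, and $|\nu|\ge m/A$.
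\end{lemma}

\begin{proof}
A finite measure $\mu$ with $\mu P=\lambda\mu$ satisfies
$\lambda\mu=\mu S+\mu(g)\rho$. Iterating and using Condition \ref{cond}(c) gives
$\mu=\mu(g)\sum_{i\ge0}\lambda^{-i-1}\rho S^i$. Hence $\theta_*(g)>0$ and every such
$\mu$ is a multiple of $\theta_*$. Integrating $g$ in this formula with $\mu=\theta_*$
gives $\rho(h)=1$. Consequently $Ph=Sh+g=\lambda h$ and $\rho P^mh=\lambda^m$, which is
\eqref{eq:eigen}.

Next, $\nu=\sum_{n<m}\lambda^{-n}\rho P^n+\sum_{i\ge0}\lambda^{-m-i}\rho P^mS^i$ is
finite, and the first sum has mass at least $m/A$. Finally,
$\lambda^{-1}\nu P=\nu-\rho+\lambda^{-m}(\rho P^mh)\rho=\nu$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\mu$ be a measure such that $\mu P^n\one\le G\lambda^n$ for all $n\in\NN_0$, and
let $\tau_1$ be the first regeneration time. Then, for all $j,n\in\NN_0$,
\begin{align}
\sum_{i\ge jR_1}\lambda^{-i-1}\mu S^ig&\le AG\,2^{-j},\label{eq:tail}\\
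\int\EE_x\big[b^{\tau_1\wedge n};X_n\ne0\big]\,\mu(dx)&\le6A^2G\lambda^n.\label{eq:tilt}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:first} and the lower bound on $s_n$, we have $\mu(h)\le AG$. This is
\eqref{eq:tail} for $j=0$. Taking $\mu=\delta_x$ shows that $h\le AH$. For $j\ge1$ the
left side of \eqref{eq:tail} equals
$\lambda^{-jR_1}\mu S^{jR_1}h\le G(2H)^{-j}AH\le AG2^{-j}$.

If $n=jR_1+r$ with $0\le r<R_1$, then
$\mu S^n\one\le\mu P^rS^{jR_1}\one\le G2^{-j}\lambda^n$ and $b^n\le2^{(j+1)/2}$. The left
side of \eqref{eq:tilt} is therefore
\[
b^n\mu S^n\one+\sum_{i<n}b^{i+1}(\mu S^ig)\,s_{n-i-1}
\le\Big(\sqrt2+A^2\sum_{l\ge0}2^{(l+1)/2-l}\Big)G\lambda^n\le6A^2G\lambda^n.\qedhere
\]
\end{proof}

\subsection{Tilted paths and ratio coins}\label{sec:ratio}

Long waits for $\tau$ have to be oversampled. For $n\in\NN_0$, let $\Pi_n$ be the law of
the first $n$ steps of the chain, including the record of regenerations, under the
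probability measure with density
\[
w_n^{-1}\,b^{(\tau\wedge n-m)^+}\one_{\{X_n\ne0\}}
\]
with respect to $\PP_\rho$, where $w_n$ is the normalizing constant. We also introduce a
proxy $\lambda_*$ for $\lambda$, and related quantities:
\[
\lambda_*\doteq s_m^{1/m},\qquad u_n\doteq\frac{w_n}{\lambda_*^n},\qquad
v_n\doteq\frac{s_n}{\lambda_*^n},\qquad y\doteq\frac{s_m}{\lambda^m}\in[A^{-1},A].
\]
None of these numbers is known to the algorithm. Note that
\begin{equation}\label{eq:proxy}
\lambda^{-n}=y^{n/m}\lambda_*^{-n}.
\end{equation}
Let $\delta\doteq1/(7A^4)$ and $\Gamma(n)\doteq H(n+1)\big(1+(\kappa+R_1^{-1})n\big)$.

\begin{lemma}\label{lem:coins}
The following hold.
\begin{enumerate}[(i)]
\item $\Pi_n$ can be sampled exactly at cost $\lesssim\Gamma(n)$.
\item If $j\in\NN$ and $0\le n\le jm$, then coins with probabilities
$(\delta/2)^{2j+4}u_n$ and $(\delta/2)^{2j+2}/v_n$ can be tossed at cost
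$\lesssim j^3\Gamma(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$.

\smallskip
\noindent\emph{Proof of (i).}
The kernel $P/b$ is simulated by additional killing. It satisfies the assumptions of
Theorem \ref{thm:path} with $\lambda/b$ and $\kappa+\log b$ in place of $\lambda$ and
$\kappa$. Consider the model that starts from $\rho$ and makes its $k$-th step with $P$
if $m<k\le\tau$, and with $P/b$ otherwise. Which case applies is known before the step.
The conditioned law of this model is $\Pi_n$, and $Z_k=b^{-k}w_k$. By \eqref{eq:tilt}
with $\mu=\lambda^{-m}\rho P^m$ and $G=A$,
\begin{equation}\label{eq:wn}
s_k\le w_k\le6A^3\lambda^k,\qquad k\in\NN_0.
\end{equation}
We also have $T_{k,n}\one\le6A^2H(\lambda/b)^{n-k}$. Indeed, if $n\le m$ or $\tau\le k$
this follows from Condition \ref{cond}(b). Otherwise it follows from \eqref{eq:tilt} with
$G=H$ and $\mu=\lambda^{-r}\delta_xP^r$, where $x$ is the current position and
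$r=(m-k)^+$. Proposition \ref{prop:model}, applied to $P/b$ with $L=6A^3$, gives (i).

\smallskip
\noindent\emph{Proof of (ii).}
Suppose that two models of the same length satisfy \eqref{eq:model}, and that they
survive with probabilities $Z$ and $Z'$. The model that chooses one of them by a fair
coin also satisfies \eqref{eq:model}. Under its conditioned law, the first model is
chosen with probability $p=Z/(Z+Z')$. If $p\in[\delta,1-\delta]$, then applying Lemma
\ref{lem:power} to $p$ and to $1-p$ gives a coin with probability
\begin{equation}\label{eq:ratio}
(\delta/2)^{2|t|}(Z/Z')^t,
\end{equation}
using $\lesssim|t|$ samples of this conditioned law on average.

We use this in two cases. The first compares the model in (i) with $n$ steps of $P/b$
from $\rho$. Then $Z/Z'=w_n/s_n$, which lies in $[1,6A^4]$ by \eqref{eq:wn}. The second
compares $k+l$ steps of $P$ from $\rho$ with the model that makes $k$ steps from $\rho$,
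restarts from $\rho$, and makes $l$ further steps. These two models satisfy
\eqref{eq:model} with $L=A^2$, and
\[
Z/Z'=r_{k,l}\doteq\frac{s_{k+l}}{s_ks_l}\in[A^{-3},A^3].
\]
In both cases $p\in[\delta,1-\delta]$. If $l=0$, then $r_{k,l}=1$ and no simulation is
needed.

The products $\prod_{l=0}^{n-1}(s_{m+l}/s_l)$ and $\prod_{l=0}^{m-1}(s_{n+l}/s_l)$ are
equal, since both equal $\prod_{l<m+n}s_l\big/\big(\prod_{l<m}s_l\prod_{l<n}s_l\big)$.
It follows that
\begin{equation}\label{eq:cocycle}
v_n=\frac{s_n}{s_m^{n/m}}=\prod_{l=0}^{n-1}r_{m,l}^{1/m}\ \prod_{l=0}^{m-1}r_{n,l}^{-1/m}.
\end{equation}
The absolute values of the exponents sum to $n/m+1\le j+1$. Multiplying the coins
\eqref{eq:ratio} and thinning, we obtain coins with probabilities
$(\delta/2)^{2j+2}v_n^{\pm1}$. On average they use $\lesssim j$ conditioned samples of
length at most $(j+1)m$, each of cost $\lesssim j^2\Gamma(m)$. Since
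$u_n=(w_n/s_n)v_n$, the result follows.
\end{proof}

\subsection{A coin for the eigenvalue}\label{sec:eigen}

In view of \eqref{eq:proxy}, only the number $y$ remains to be dealt with. Let
\[
K\doteq2A(2/\delta)^{12},\qquad p_*\doteq\frac1{2Ky}\in\Big[\frac1{2KA},1\Big].
\]
Lemma \ref{lem:power}, with lower bound $1/(2KA)$ and exponent $-t$, shows that for
$t\ge0$
\begin{equation}\label{eq:ypower}
\text{a $(y/(2A))^t$-coin can be tossed using $\lesssim t$ tosses of a $p_*$-coin on
average.}
\end{equation}
The left side of \eqref{eq:eigen} involves $y^{-1}$, whereas the right side involves
$y^{i/m}$ with $i$ typically of order $R_1$. For $m$ much larger than $R_1$, this lets us
produce one $p_*$-coin from less than one.

\begin{proposition}\label{prop:eigen}
One can choose $m\lesssim R_1$ such that $b^m\ge2K$ and a $p_*$-coin can be tossed at
cost $\lesssim\Gamma(m)$.
\end{proposition}

\begin{proof}
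Suppose that $b^m\ge2K$, and suppose for the moment that a $p_*$-coin is available.
Consider the following procedure.
\begin{enumerate}[(1)]
\item Draw $j\in\NN_0$ with probability $2^{-j-1}$, let $n\doteq(j+2)m$, and draw a path
from $\Pi_n$.
\item Return tails unless $\tau=m+i$ for some $i$ with $jm<i\le(j+1)m$.
\item Return the toss of a coin with probability
$2^jb^{-i}K^{-1}\,y^{i/m}u_n/v_{n-\tau}$.
\end{enumerate}
To implement (3), multiply the coins with probabilities $(\delta/2)^{2j+8}u_n$,
$(\delta/2)^4/v_{n-\tau}$ and $(y/(2A))^{i/m}$ given by Lemma \ref{lem:coins} and
\eqref{eq:ypower}, and thin the product. This is possible because $b^i\ge(2K)^j$, so that
\[
2^jb^{-i}K^{-1}\le K^{-j-1}\le(\delta/2)^{2j+12}(2A)^{-i/m}.
\]
Apart from the $p_*$-coins, the procedure has cost
$\lesssim\sum_j2^{-j}(j+2)^3\Gamma(m)\lesssim\Gamma(m)$.

For $i\ge1$ with $m+i\le n$ we have
\begin{equation}\label{eq:tau}
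\Pi_n(\tau=m+i)=b^i\,(\rho P^mS^{i-1}g)\,\frac{s_{n-m-i}}{w_n},\qquad
\frac{u_n}{v_{n-m-i}}=\frac{w_n}{s_{n-m-i}}\,\frac{\lambda_*^{-i}}{s_m}.
\end{equation}
Each $i\ge1$ belongs to exactly one value of $j$. By \eqref{eq:proxy} and
\eqref{eq:eigen}, the procedure returns heads with probability
\[
\frac1{2Ks_m}\sum_{i\ge1}\lambda^{-i}\rho P^mS^{i-1}g=\frac{\lambda^m}{2Ks_m}=p_*.
\]

Let $\mu\doteq\lambda^{-m}\rho P^m$. By \eqref{eq:wn} and \eqref{eq:tau}, we have
$\Pi_n(\tau=m+i)\le A^2b^i\lambda^{-i}\mu S^{i-1}g$. By \eqref{eq:ypower} and
\eqref{eq:tail}, the expected number of $p_*$-coins used is
\[
\lesssim\sum_{i\ge1}\frac im\,b^i\lambda^{-i}\mu S^{i-1}g
\le\frac{A^2R_1}{m}\sum_{l\ge0}(l+1)2^{(l+1)/2-l}\lesssim\frac{R_1}m .
\]
We now fix $m\doteq\lceil A^CR_1\rceil$, with $C$ so large that this expectation is at
most $1/2$ and $b^m\ge2K$.

Finally, answer each request for a $p_*$-coin by a recursive invocation of the procedure.
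To analyze the recursion, consider the version in which requests at depth $k$ are answered
by true $p_*$-coins. By backward induction on the depth, every invocation in this version
is an exact $p_*$-coin. Hence the expected number of requests at depth $l\le k$ is at most
$2^{-l}$, and the cost is $\lesssim\Gamma(m)$ uniformly in $k$. When both are driven by
the same randomness, the recursion agrees with this version unless a request is made at
depth $k$, which has probability at most $2^{-k}$. Letting $k\to\infty$, we see that the
recursion halts a.s., returns heads with probability $p_*$, and, by monotone convergence,
has cost $\lesssim\Gamma(m)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $m$ be as in Proposition \ref{prop:eigen}. Algorithm I repeats the following steps
until they succeed.
\begin{enumerate}[(1)]
\item Draw $j\in\NN_0$ with probability $2^{-j-1}$, draw $n$ uniformly from
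$\{jm,\dots,(j+1)m-1\}$, and draw a path from $\Pi_n$.
\item Fail if $\tau\le n$.
\item Return $X_n$ with probability $2^jb^{-(n-m)^+}(2K^2)^{-1}\,y^{n/m}u_n$, and fail
otherwise.
\end{enumerate}
Since $b^m\ge2K$, we have
\[
2^jb^{-(n-m)^+}(2K^2)^{-1}\le K^{-j-1}\le(\delta/2)^{2j+6}(2A)^{-n/m}.
\]
The coin in (3) is therefore a thinned product of coins with probabilities
$(\delta/2)^{2j+6}u_n$ and $(y/(2A))^{n/m}$. These are provided by Lemma
\ref{lem:coins}, \eqref{eq:ypower} and Proposition \ref{prop:eigen}, and one repetition
has cost $\lesssim\Gamma(m)$.

By the definition of $\Pi_n$,
\[
\Pi_n(X_n\in\cdot\,,\,\tau>n)=w_n^{-1}b^{(n-m)^+}\PP_\rho(X_n\in\cdot\,,\,\tau>n),
\]
and $y^{n/m}u_n=\lambda^{-n}w_n$ by \eqref{eq:proxy}. Summing over $n$, we see that one
repetition is a sampler for $\nu/(4K^2m)$. By Lemma \ref{lem:rep}, it succeeds with
probability at least $1/(4K^2A)$, and its output then has law $\theta_*$. The total cost
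is
\[
\lesssim\Gamma(m)\lesssim HR_1(1+\kappa R_1)\lesssim H(\log H)^2R(1+\kappa R).
\]
The result follows.\qed

\section{Construction and analysis of Algorithm II}\label{sec:alg2}

In this section we prove Theorem \ref{thm:finite}. The lazy chain has the same QSD and is
simulated with at most one call per step, so we write $P$ and $\lambda\in[1/2,1]$ for
$\bar P$ and $\bar\lambda$. Normalize $\varphi$ so that $1\le\varphi\le B$. Then
\begin{equation}\label{eq:fn}
f_n\doteq\frac{P^n\one}{\lambda^n\varphi}=Q^n(1/\varphi)\in[B^{-1},1].
\end{equation}

\subsection{Conditioning without prior information}

On a finite state space there is a test for which \eqref{eq:damp} holds whatever the chain
may be.

\begin{lemma}\label{lem:universal}
For $x\in\clx$ and $n\in\NN$, a path from $x$ conditioned to survive for $n$ steps can be
sampled exactly, with no information on $P$, at cost at most $Cd^3B^4n^2$.
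\end{lemma}

\begin{proof}
Let $\beta\in\{1,2,4,\dots\}$ be a guess for $B$, and let $N\doteq64d^2\beta^2n^2$. An
\emph{empirical matrix} is the matrix of transition frequencies obtained from $N$ new
transitions out of each state. Draw an empirical matrix $\hat P$. By linear programming,
find the largest $z\in\{1,1+1/n,\dots,2\}$ for which some $V:\clx\to[1,\beta]$ satisfies
$z\hat PV\le V$, and fix such a $V$. The pair $z=1$, $V=\one$ is always feasible. The test
draws a new empirical matrix $\tilde P$ and shows heads if $z\tilde PV\le(1+1/n)V$.

Condition on $\hat P$, let $D$ be the probability of heads, and let
$\gamma\doteq\max(zPV/V)-1$. Then
\[
z^kP^k\one\le z^kP^kV\le\beta e^{n\gamma^+},\qquad0\le k\le n.
\]
At a state where the maximum is attained, $z\tilde PV/V$ is an average of $N$ independent
variables in $[0,2\beta]$ with mean $1+\gamma$. If $n\gamma>1$, Hoeffding's inequality
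gives $D\le\exp(-(n\gamma-1)^2)$. In all cases, therefore,
$De^{n\gamma^+}\le e^{5/4}\le4$. Thus \eqref{eq:damp} holds with $M=W=4\beta$ for the
model that records the path from $x$, for every $\hat P$ and every $\beta$. By Lemma
\ref{lem:round}, drawing $\hat P$ and performing one round has cost at most
$Cd^3\beta^3n^2$, and its output on success is exact.

Now suppose that $\beta\ge B$, and let $\epsilon\doteq1/(4\beta n)$. The $\ell^1$ error of
a row of an empirical matrix has second moment at most $d/N$. Hence all rows have error at
most $\epsilon$ with probability at least $1-d^2/(N\epsilon^2)=3/4$. Call the matrix
\emph{good} in this case. If $\hat P$ is good, then
$\hat P\varphi\le(\lambda+\epsilon\beta)\varphi$, so that
\[
z\ge\frac1{(\lambda+\epsilon\beta)(1+1/n)},\qquad
z^nP^n\one(x)\ge\frac{(z\lambda)^n}B\ge\frac{e^{-3/2}}\beta .
\]
If $\tilde P$ is also good, then $z\tilde PV\le V+4\epsilon\beta\le(1+1/n)V$. Hence
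$D\ge3/4$ whenever $\hat P$ is good, and by Lemma \ref{lem:round}(ii) the overall
probability of success is at least $c/\beta$.

For $\beta=1,2,4,\dots$ in turn, make $\lceil C\beta\rceil$ independent trials of this
kind, and stop at the first success. Here $C$ is chosen so that each level $\beta\ge B$
fails with probability at most $2^{-5}$. Level $\beta$ has cost at most
$Cd^3\beta^4n^2$, and summing over the levels completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

We use coupling from the past as in \cite{GT,WL}. For $k\in\NN$ let
\[
Q_k(x,x')\doteq\frac{P(x,x')P^{k-1}\one(x')}{P^k\one(x)}.
\]
A path conditioned to survive for $n$ steps is a Markov chain with successive transition
matrices $Q_n,Q_{n-1},\dots,Q_1$. Let $\{\psi_k(x):k\in\NN,x\in\clx\}$ be independent,
with $\psi_k(x)$ distributed as $Q_k(x,\cdot)$. Let
$\Psi_n\doteq\psi_1\circ\dots\circ\psi_n$, and let $\sigma$ be the first $n$ for which
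$\Psi_n$ is constant. Then $\Psi_n=\Psi_\sigma$ for $n\ge\sigma$. The law of $\Psi_n(x)$
is $P^n(x,\cdot)/P^n\one(x)$, which tends to $\theta_*$ by the Perron--Frobenius theorem.
Thus the value of $\Psi_\sigma$ has law $\theta_*$, provided that $\sigma<\infty$ a.s.

Let $\ell\doteq\tmix$. By \eqref{eq:fn}, for every $a\in\NN_0$,
\[
\PP\big(\psi_{a+1}\circ\dots\circ\psi_{a+\ell}(x)=x'\big)
=Q^\ell(x,x')\frac{f_a(x')}{f_{a+\ell}(x)}\ge\frac{Q^\ell(x,x')}B .
\]
The trajectories from two states $x_1,x_2$ are independent until they meet. They therefore
meet during these $\ell$ steps with probability at least
\[
\frac1{B^2}\sum_{x'}Q^\ell(x_1,x')Q^\ell(x_2,x')
\ge\frac1{dB^2}\Big(\sum_{x'}Q^\ell(x_1,x')\wedge Q^\ell(x_2,x')\Big)^2\ge\frac1{4dB^2}.
\]
A union bound over pairs of states gives $\PP(\sigma>j\ell)\le d^2e^{-j/(4dB^2)}$, and so
$\EE\sigma^2\le C(\ell dB^2\log d)^2$.

Algorithm II computes $\Psi_n$ for $n=1,2,4,\dots$ and stops when this map is constant. At
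stage $n$ it needs the composition of the maps $\psi_k$ with $n/2<k\le n$. It goes through
the states $x$ in turn, and for each it draws by Lemma \ref{lem:universal} an independent
path from $x$ conditioned to survive for $n$ steps. The first $\lceil n/2\rceil$ steps of
this path reveal the values of $\psi_n,\psi_{n-1},\dots$ along the trajectory of $x$. As
soon as the trajectory reaches a time and state at which the value has already been
revealed, it follows the earlier trajectory instead. By the Markov property, this gives
the composition its correct law. Stage $n$ is performed only if $\sigma>n/2$, an event
determined by the earlier stages, and it has cost at most $Cd^4B^4n^2$. The total cost is
at most $Cd^4B^4\,\EE\sigma^2\le C(dB)^8\tmix^2$.\qed

\section{Lower bounds}\label{sec:lower}

In this section we prove Theorem \ref{thm:lower} by constructing chains that are hard to
distinguish but have different QSD.

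\subsection{Two families of metastable chains}

In both families $\clx$ contains two states $1$ and $2$, we have $\rho=\delta_1$,
regenerations are visits to $1$, and $f\doteq\one_{\{1\}}-\one_{\{2\}}$.

\begin{lemma}\label{lem:family}
In the setting of Theorem \ref{thm:lower} there are chains $P_\epsilon$,
$0\le\epsilon\le1/2$, on a common finite set, that satisfy Condition \ref{cond} and differ
only in the transitions out of state $1$. Their QSD satisfy $\theta_0(f)=0$ and
$\theta_\epsilon(f)\ge\epsilon/3$. Viewing $P_\epsilon(1,\cdot)$ as a probability measure
on $\clx\cup\{0\}$, we have
\[
\chi^2\big(P_\epsilon(1,\cdot)\,\|\,P_0(1,\cdot)\big)\le C\epsilon^2/\Lambda .
\]
\end{lemma}

\begin{proof}
Let $\lambda_0\doteq e^{-\kappa}$ and $\delta\doteq1/R$.

\smallskip
\noindent\emph{Case 1: $\kappa R\ge8\log H$.}
Let $\ell\doteq\lceil\kappa^{-1}\log(H/4)\rceil$ and $q\doteq1/(4\ell)$. Then
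\[
2\le\ell\le\kappa^{-1}\log H\le R/8,\qquad2\delta\le q\le\kappa/4,\qquad
\lambda_0^{\ell}\le4/H\le\lambda_0^{\ell-1}.
\]
Define
\[
\lambda_\epsilon\doteq\lambda_0\Big(1+\frac{\delta\epsilon}{1-\epsilon}\Big),\qquad
\gamma\doteq\frac{\delta\epsilon(2-\epsilon)}{1-\epsilon}\le3\delta\epsilon\le q,\qquad
p_\epsilon\doteq\lambda_0(q+\gamma)\lambda_\epsilon^{\ell-1}.
\]
Take $\clx=\{1,2,a_1,\dots,a_{\ell-1}\}$. The chain moves from $a_i$ to $a_{i+1}$ with
probability one, where $a_\ell\doteq1$. The other nonzero entries are
\begin{gather*}
P_\epsilon(1,2)=P_\epsilon(2,1)=\lambda_0\delta,\qquad
P_\epsilon(2,2)=\lambda_0(1-\delta),\\
P_\epsilon(1,1)=\lambda_0(1-\delta-q),\qquad P_\epsilon(1,a_1)=p_\epsilon .
\end{gather*}
Both $\lambda_\epsilon$ and the sum of row $1$ are at most $\lambda_0(1+q)<1$. Direct
substitution shows that $\lambda_\epsilon$ is an eigenvalue, with right and left
eigenvectors
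\begin{align*}
\varphi(1)&=1,&\varphi(2)&=1-\epsilon,&\varphi(a_i)&=\lambda_\epsilon^{i-\ell},\\
\pi(1)&=1,&\pi(2)&=1-\epsilon,&\pi(a_i)&=p_\epsilon\lambda_\epsilon^{-i}.
\end{align*}
Since $\pi(a_i)\le2q$, we have $|\pi|\le3$. The claims on $\theta_\epsilon=\pi/|\pi|$
follow, and so does Condition \ref{cond}(a).

Since $1/2\le\varphi\le H/4$, we have $P_\epsilon^n\one\le2\lambda_\epsilon^n\varphi$.
This gives the two upper bounds in Condition \ref{cond}(b). Under the $\varphi$-transform
of $P_\epsilon$, the jump from $1$ to $a_1$ has probability at most $2q$. The transformed
chain started at $1$ can be outside $\{1,2\}$ at time $n$ only if it made this jump in one
of the last $\ell-1$ steps, which has probability at most $1/2$. Since $\varphi\le1$ on
$\{1,2\}$, it follows that $s_n\ge\lambda_\epsilon^n/2$. As $R\ge\ell$, a path that avoids
$\{0,1\}$ at times $1,\dots,R$ stays at $2$ at these times. Thus
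$S^R\one\le\lambda_0^R(1-\delta)^R\le\lambda_\epsilon^R/2$, which is Condition
\ref{cond}(c).

Only the probabilities of jumping from $1$ to $a_1$ and to $0$ depend on $\epsilon$. Under
$P_0$ the latter is at least $1-\lambda_0\ge\kappa/2\ge p_0$. Moreover,
$p_0=q\lambda_0^\ell\le1/(\ell H)$ and
\[
1\le p_\epsilon/p_0=(1+\gamma/q)(\lambda_\epsilon/\lambda_0)^{\ell-1}
\le e^{14\epsilon\delta\ell}\le1+28\epsilon\delta\ell .
\]
The $\chi^2$ divergence is therefore at most
\[
2p_0(28\epsilon\delta\ell)^2\le\frac{C\epsilon^2\ell}{HR^2}
\le\frac{C\epsilon^2\log H}{H\kappa R^2}\le\frac{C\epsilon^2}\Lambda .
\]

\noindent\emph{Case 2: $8\log16\le\kappa R<8\log H$.} Use Case 1 with $16$ in place of
$H$.

\smallskip
\noindent\emph{Case 3: $\kappa R<8\log16$.} Now $\Lambda\le CR$. Take $\clx=\{1,2\}$,
$P_\epsilon(1,2)=\lambda_0\delta(1-\epsilon)$ and $P_\epsilon(2,1)=\lambda_0\delta$, and
choose the diagonal entries so that both rows sum to $\lambda_0$. Then
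$P_\epsilon^n\one=\lambda_0^n$ and $S^R\one\le\lambda_0^R(1-\delta)^R$, and
$\theta_\epsilon$ is proportional to $(1,1-\epsilon)$. The $\chi^2$ divergence is
$\lambda_0\epsilon^2\delta/(1-\delta)\le2\epsilon^2/R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Fix an algorithm, and let $N_\epsilon$ be its cost under $P_\epsilon$, which we may assume
to be finite. Let $\Delta_\epsilon$ be the total variation distance between the laws of its
output under $P_\epsilon$ and $P_0$. By Wald's identity, the expected log-likelihood ratio
of the observed transitions is at most $N_\epsilon$ times the relative entropy of
$P_\epsilon(1,\cdot)$ with respect to $P_0(1,\cdot)$. This bounds the relative entropy of
the output laws; see \cite[Lemma 1]{KCG}. Relative entropy is bounded by the $\chi^2$
divergence, so Pinsker's inequality and Lemma \ref{lem:family} give
\[
2\Delta_\epsilon^2\le CN_\epsilon\epsilon^2/\Lambda .
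\]
For (i), take $\epsilon=1/2$. The two QSD are at total variation distance at least $1/12$,
and so $\Delta_\epsilon\ge1/24$. For (ii), take $\epsilon=9\varepsilon$. Then
$\theta_\epsilon(f)-\theta_0(f)\ge3\varepsilon$, and so $\Delta_\epsilon\ge1/2$. The
result follows.\qed

\appendix
\section{A sufficient condition}

\begin{lemma}\label{lem:app}
Suppose that $\theta_*P=\lambda\theta_*$ and that, for a bounded function $\varphi$,
\[
\sup_{x\in\clx}\big\|\lambda^{-n}P^n(x,\cdot)-\varphi(x)\theta_*\big\|_{\mathrm{TV}}\to0 .
\]
If $\theta_*(g)>0$ and $\rho(\varphi)>0$, then parts (b) and (c) of Condition \ref{cond}
hold for some $R,H,A$.
\end{lemma}

\begin{proof}
Write $\tilde P\doteq P/\lambda$ and $\tilde S\doteq S/\lambda$. Since
$\tilde P^n\one\to\varphi$ uniformly, we have $\tilde P\varphi=\varphi$, and
$\tilde P^n\one\le H$ for some $H\ge2$ and all $n$. Also
$\rho\tilde P^n\one\ge\rho(\varphi)/\|\varphi\|_\infty$. This gives (b), after increasing
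$H$ if necessary.

Integrating $\varphi$ and $g\le1$ in \eqref{eq:first} gives, respectively,
\[
\sum_{i\ge0}\tilde S^ig\le\frac{\|\varphi\|_\infty}{\rho(\varphi)},\qquad
\tilde P^kg\le\frac H\lambda\sum_{i=0}^k\tilde S^ig .
\]
By the assumed convergence, we can fix $k$ such that
$\tilde P^k\one\le\tilde P^kg/\theta_*(g)+1/(4H^2)$. Then, for $0\le n\le N$,
\[
\tilde S^{N+k}\one\le H\tilde S^{n+k}\one\le H\tilde S^n\tilde P^k\one
\le\frac{H^2}{\lambda\theta_*(g)}\sum_{i=n}^{n+k}\tilde S^ig+\frac14 .
\]
Average this over $n=0,\dots,N$. The first term on the right then tends to $0$ uniformly as
$N\to\infty$, so (c) holds with $R=N+k$ for large $N$.
\end{proof}

\end{document}
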